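\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\unit}{\mathbf{1}}
\newcommand{\calc}{\mathcal{C}}
\newcommand{\calg}{\mathcal{G}}
\newcommand{\calh}{\mathcal{H}}
\newcommand{\calj}{\mathcal{J}}
\newcommand{\calp}{\mathcal{P}}
\newcommand{\cals}{\mathcal{S}}
\newcommand{\caly}{\mathcal{Y}}
\newcommand{\pp}{\mathsf{p}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\pairing}[2]{\langle#1,#2\rangle}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
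\newtheorem{note}[theorem]{Note}

\begin{document}
\begin{center}
\begin{large}
\textbf{Periods of conformal blocks over the projective line and a product formula for the structure constants of rational conformal field theories}
\end{large}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{small}
\textbf{Abstract:}
For any regular self-dual vertex operator algebra defined over the algebraic numbers we attach a period matrix to each space of $3$-point conformal blocks. These matrices carry the transcendental part of the structure constants of the associated conformal field theories. We prove that they depend only on the braided category of modules, and that their determinants obey a universal product formula whose exponents are the fusion rules. For categories of type $A$, of any rank and level, the determinants are shown to be products of values of the Gamma function.
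\end{small}

\tableofcontents

\section*{Introduction}
This paper is about the numbers produced by a rational conformal field theory over the projective line, namely the coefficients of its operator product expansion.

Nagatomo and Tsuchiya \cite{NT} built sheaves of conformal blocks in genus zero from an arbitrary regular vertex operator algebra and proved their factorization. Huang \cite{H1}, \cite{H2} showed that in the self-dual case the modules form a modular tensor category, and factorization in every genus was obtained in \cite{DGT}. The problem left open in \cite{NT} was solved for self-dual algebras by McRae \cite{Mc}, and $C_2$-finiteness has recently been deduced from rationality for strongly finitely generated algebras \cite{DGRZ}. Whether the last hypothesis is superfluous is not settled here. We take the theory as given and ask what it computes.

Factorization determines the dimensions of the spaces of conformal blocks, and the tensor category determines their monodromy. Both are algebraic data. The structure constants are in general transcendental, and have been evaluated model by model. They are products of Gamma values for the minimal models \cite{DF}, for the $sl_2$ WZNW models \cite{ZF}, \cite{TK}, and for certain multiplicity free couplings of type $A$ \cite{FL}. In Liouville theory they are given by the product formula of \cite{DO}, \cite{ZZ}. In the $sl_2$ theories the ratios of structure constants for different modular invariants are algebraic \cite{PZ}, \cite{NR}. For a general theory the structure constants are expressed in \cite{FRS} through the fusing matrices, but their arithmetic nature is hidden in the normalization of the chiral vertex operators.

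We isolate this normalization. A space of intertwining operators has two structures over $\overline{\Q}$: in one the matrix coefficients are algebraic, and in the other the fusing matrices are. The matrix comparing them is called the \textit{period matrix}. Let $p(a,b,c)$ be its determinant for three simple modules $a,b,c$. The main result is that there are constants $\Upsilon(a,x)=\Upsilon(x,a)^{-1}$ such that, up to an algebraic factor,
\[
p(a,b,c)=\prod_x\Upsilon(a,x)^{N_{bc}^x}\,\Upsilon(b,x)^{N_{ca}^x}\,\Upsilon(c,x)^{N_{ab}^x}\,\Upsilon(\unit,x)^{-N_{abc}^x}.
\]
Here $x$ runs over the simple modules, $\unit$ is the vacuum module, and the exponents are fusion multiplicities. So a product formula is a feature of every such theory, whether or not it has a free field realization. With $r$ simple modules there may be about $r^3/6$ couplings, but there are only $r(r-1)/2$ constants $\Upsilon$. We also prove that the whole period matrix depends only on the braided category, so that unrelated vertex operator algebras with equivalent categories share their transcendental constants. Finally we extend the Gamma product formulas, up to algebraic factors, to all couplings in all categories of type $A$.

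Two limitations should be stated. When a fusion multiplicity exceeds one, the product formula controls the determinant of the period matrix and not its entries. Outside type $A$ we do not identify the constants $\Upsilon$ with special values of known functions.

Several ideas are borrowed. Taking determinants in the consistency equations is due to Vafa \cite{Va}, and letting automorphisms of $\C$ act on conformal blocks is due to Anderson and Moore \cite{AM}. That Hodge theoretic invariants of conformal blocks deform the fusion ring appears in the work of Deroin and Eynard \cite{DE}, of Belkale, Fakhruddin and Mukhopadhyay \cite{BFM}, and of Godfard \cite{Go}. These are the closest predecessors of our product formula. We work with periods instead of Hodge numbers, and we need no geometric realization of the conformal blocks.

\vskip 1.5ex
The contents are as follows. Section \ref{sec:int} fixes the hypotheses and recalls the results on $4$-point functions which we use. Section \ref{sec:det} shows that every fusing matrix has algebraic determinant (Theorem \ref{th:det}). Section \ref{sec:per} defines the period matrices. The product formula is proved in section \ref{sec:prod} (Theorem \ref{th:prod}), and the categorical invariance in section \ref{sec:inv} (Theorem \ref{th:inv}). Section \ref{sec:full} passes to the structure constants of theories with left and right movers (Theorem \ref{th:full}). Section \ref{sec:A} treats type $A$ (Theorem \ref{th:A}). Examples are collected in the appendix.

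\section{Intertwining operators}\label{sec:int}
\subsection{Regular vertex operator algebras}
Let $V=\bigoplus_{n\geq0}V_n$, $V_0=\C\unit$, be a simple vertex operator algebra which is self-dual, $C_2$-finite and rational. We call such an algebra \textit{strongly rational}.

Fix an algebraically closed subfield $k\subset\C$ over which $V$ is defined. This means that $V=V_k\otimes_k\C$ for a vertex algebra $V_k$ over $k$ containing the Virasoro vector. A countable $k$ always exists, since $V$ has a countable basis. The case of interest is $k=\overline{\Q}$, which includes the affine, Virasoro, lattice and principal $W$-algebras. We set
\[
\calp=\C^\times/k^\times .
\]
Since $k$ is algebraically closed this group is uniquely divisible. We write it additively and regard it as a $\Q$-vector space. The fixed field of $\Aut(\C/k)$ is $k$. In particular a rational function whose Laurent expansion at $0$ has coefficients in $k$ belongs to $k(z)$.

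By \cite{H2} the $V$-modules of finite length form a braided fusion category. Let $\calc$ be this category or a fusion subcategory of it, and let $L_a\,(a\in\Lambda)$ be the simple objects of $\calc$. We write $L_\unit=V$, and $L_{a^\dagger}$ for the contragredient module $L_a'$. The lowest weight $h_a$ of $L_a$ is a rational number (\cite{AM}, \cite{DLM}). We denote by $I_{ab}^c$ the space of intertwining operators of type $\binom{L_c}{L_a\,L_b}$ and by $N_{ab}^c$ its dimension.

\subsection{The de Rham structure}
A \textit{$k$-structure} on a complex vector space $I$ is a $k$-subspace $I_k$ with $I=I_k\otimes_k\C$.

\begin{lemma}
Each $L_a$ has a graded $k$-structure stable under $V_k$. Once these are fixed, the intertwining operators whose modes respect them form a $k$-structure on $I_{ab}^c$.
\end{lemma}
\begin{proof}
Zhu's algebra satisfies $A(V)=A(V_k)\otimes_k\C$, so $A(V_k)$ is a product of matrix algebras over $k$. The top level of $L_a$ therefore comes from a simple $A(V_k)$-module. Zhu's construction \cite{Z}, carried out over $k$, gives a graded $V_k$-module generated by it. The complexification is completely reducible and is generated by a simple top level, so it is isomorphic to $L_a$.

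The matrix coefficients of an intertwining operator are the solutions of a system of homogeneous linear equations over $k$, each involving finitely many unknowns. Thus $I_{ab}^c=\Hom_k(Q,\C)$ for a $k$-vector space $Q$. Since $N_{ab}^c<\infty$ the space $Q$ is finite dimensional, and $I_{ab}^c=\Hom_k(Q,k)\otimes_k\C$.
\end{proof}

\begin{definition}
We fix $k$-structures on the $L_a$, taking $V_k$ for $a=\unit$. The resulting $k$-structure on $I_{ab}^c$ is called the \textit{de Rham structure}, and a basis of it is called a \textit{de Rham basis}.
\end{definition}

\subsection{$4$-point functions}
Fix $a,b,c,d\in\Lambda$ and set
\[
H_0=\bigoplus_{e}I_{ae}^d\otimes I_{bc}^e,\qquad H_1=\bigoplus_{f}I_{fc}^d\otimes I_{ab}^f .
\]
For $\xi=w'\otimes u\otimes v\otimes w\in L_d'\otimes L_a\otimes L_b\otimes L_c$ an element $\caly_1\otimes\caly_2$ of $H_0$ and an element $\caly_3\otimes\caly_4$ of $H_1$ define the series
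\[
\pairing{w'}{\caly_1(u,1)\caly_2(v,z)w}\quad\mbox{and}\quad
\pairing{w'}{\caly_3(\caly_4(u,1-z)v,z)w}.
\]
They describe the sheaf of conformal blocks of \cite{NT} near two boundary points of the moduli space. Powers of $z$ and $1-z$ are taken to be positive on $0<z<1$. We use the following results of Huang (\cite{H1}, \cite{H2}).

\begin{theorem}\label{th:huang}
{\rm (1)} The two series converge absolutely on $0<|z|<1$ and $0<|1-z|<|z|$ respectively, and can be continued analytically along every path in $\C\setminus\{0,1\}$.

\vskip 1ex\noindent
{\rm (2)} On $1/2<z<1$ they identify both $H_0$ and $H_1$ with one and the same space $\cals$ of functions of $(\xi,z)$. The resulting isomorphism $F:H_0\rightarrow H_1$ is the associativity constraint of $\calc$, under the identification $I_{ab}^c=\Hom(L_a\boxtimes L_b,L_c)$.

\vskip 1ex\noindent
{\rm (3)} After continuation to $|z|>1$ an element of $\cals$ is a sum of convergent series $\pairing{w'}{\caly_5(v,z)\caly_6(u,1)w}$ with $\caly_5\in I_{bg}^d$, $\caly_6\in I_{ac}^g$ and $g\in\Lambda$.
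\end{theorem}

Modulo $\Z$ the exponents of the three kinds of series, in the local parameters $z$, $1-z$ and $1/z$, are
\begin{equation}\label{eqn:exp}
\alpha_e=h_e-h_b-h_c,\qquad\beta_f=h_f-h_a-h_b,\qquad\gamma_g=h_b+h_g-h_d .
\end{equation}

\section{Determinants of fusing matrices}\label{sec:det}
\subsection{Solution matrices}
Fix $z_0\in(1/2,1)$. The circles $|z|=z_0$ and $|1-z|=1-z_0$ generate the fundamental group of $\C\setminus\{0,1\}$, and they lie in the first and the second domain of convergence. Continuation along the first acts on the summand $e$ of $H_0$ by $\exp(2\pi i\alpha_e)$, and continuation along the second acts on the summand $f$ of $H_1$ by $\exp(2\pi i\beta_f)$. Hence $\cals$ is stable under monodromy.

We call a multivalued meromorphic function on $\C\setminus\{0,1\}$ \textit{tame} if near each of $0,1,\infty$ every branch is meromorphic in a root of the local parameter. Tame functions form a field, and a single valued tame function is rational. By Theorem \ref{th:huang} and the stability of $\cals$, the function $\varphi(\xi;z)$ is tame for all $\varphi\in\cals$ and all $\xi$.

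Choose de Rham bases of all spaces of intertwining operators. Their tensor products give bases $\varphi_1,\ldots,\varphi_n$ of $H_0$ and $\psi_1,\ldots,\psi_n$ of $H_1$, which we view as bases of $\cals$. The \textit{fusing matrix} is defined by $\varphi_i=\sum_jF_{ij}\psi_j$. Let $\alpha$ and $\beta$ be the diagonal matrices of the exponents (\ref{eqn:exp}) of these bases.

\begin{lemma}\label{lem:sol}
There are $k$-rational vectors $\xi_1,\ldots,\xi_n$ such that the matrices $\Phi_0=(\varphi_i(\xi_j;z))$ and $\Phi_1=(\psi_i(\xi_j;z))$ satisfy
\[
\Phi_0\in z^{\alpha}\,GL_n\big(k((z))\big),\qquad
\Phi_1\in(1-z)^{\beta}\,GL_n\big(k((1-z))\big),\qquad\Phi_0=F\Phi_1 .
\]
\end{lemma}
\begin{proof}
Suppose that $\varphi\in\cals$ satisfies $\varphi(\xi;z_0)=0$ for all $\xi$. Replacing $v$ by $L(-1)^mv$ shows that all derivatives of $\varphi$ vanish at $z_0$, so $\varphi=0$. The functionals $\varphi_i(\,\cdot\,;z_0)$ are therefore linearly independent, and we can choose $k$-rational $\xi_j$ with $\det\Phi_0(z_0)\neq0$.

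The series $\varphi_i(\xi_j;z)$ has coefficients in $k$ by the definition of the de Rham structure. The series $\psi_i(\xi_j;z)$ is a sum, over integers $m$ bounded below, of $(1-z)^{\beta_f+m}$ times a finite $k$-linear combination of rational powers of $z$. Each such power belongs to $\Q[[1-z]]$. This gives the assertion for $\Phi_1$.
\end{proof}

\subsection{Algebraicity of the determinant}
\begin{theorem}\label{th:det}
With respect to de Rham bases, $\det F\in k^\times$.
\end{theorem}
\begin{proof}
Consider the nonzero tame function
\[
W(z)=z^{-\operatorname{tr}\alpha}(1-z)^{-\operatorname{tr}\beta}\det\Phi_0(z).
\]
By Lemma \ref{lem:sol} its expansion at $0$ lies in $k((z))$, and its expansion at $1$ lies in $(\det F)\,k((1-z))$. It is thus invariant under both generating loops, so it is rational. The expansion at $0$ shows that $W\in k(z)$. Its expansion at $1$ then lies in $k((1-z))$, which forces $\det F\in k$.
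\end{proof}

\section{Periods}\label{sec:per}
\subsection{Betti structures}
The torus $T=(\C^\times)^\Lambda$ acts on $I_{ab}^c$ by the scalar $u_au_bu_c^{-1}$. This action commutes with all the isomorphisms $F$, and we call it a \textit{gauge transformation}.

We need Ocneanu rigidity in the following form (\cite[\S\,2]{ENO}, \cite[\S\,9.1]{EGNO}).

\begin{theorem}\label{th:ocn}
Every fusion category over $\C$ is obtained by extension of scalars from one over $\overline{\Q}$. Between two given fusion categories there are only finitely many tensor functors up to isomorphism.
\end{theorem}

Let $\widetilde\calc$ be a second category of the same kind as $\calc$, with the same index set $\Lambda$ and the same fusion rules. Let $\calj$ be the set of families $J=(J_{ab}^c:I_{ab}^c\rightarrow\widetilde I_{ab}^c)$ of linear isomorphisms which transform every $F$ into $\widetilde F$. It is Zariski closed in the variety of all families of isomorphisms. If $k$-structures are given on all $I_{ab}^c$ and $\widetilde I_{ab}^c$, then $\Aut(\C/k)$ acts on that variety through matrix entries.

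\begin{lemma}\label{lem:point}
If $\calj$ is stable under this action, then every $T$-orbit in $\calj$ contains a family which respects the given $k$-structures.
\end{lemma}
\begin{proof}
The elements of $\calj$ are the tensor structures on the functor $L_a\mapsto\widetilde L_a$. Two of them give isomorphic tensor functors exactly when they lie in one $T$-orbit. So there are finitely many orbits. Each is closed, being a coset of a subtorus, and hence each is open in $\calj$. A closed set stable under $\Aut(\C/k)$ is defined over $k$, and its $k$-points are Zariski dense because $k$ is algebraically closed. Thus every orbit contains a $k$-point.
\end{proof}

\begin{definition}
A \textit{Betti structure} is a family of $k$-structures on the spaces $I_{ab}^c$ which is respected by all the isomorphisms $F$.
\end{definition}

\begin{proposition}
A Betti structure exists, and it is unique up to a gauge transformation.
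\end{proposition}
\begin{proof}
Existence follows from Theorem \ref{th:ocn}. For uniqueness take $\widetilde\calc=\calc$, with one Betti structure on the source and another on the target. The equations of $\calj$ then have coefficients in $k$. Apply Lemma \ref{lem:point} to the orbit of the identity.
\end{proof}

\subsection{Period matrices}
\begin{definition}
Fix a Betti structure. Let $(\caly_i^B)$ be a basis of it in $I_{ab}^c$, and let $(\caly_j)$ be a de Rham basis. The \textit{period matrix} $P_{ab}^c$ is defined by $\caly_i^B=\sum_j(P_{ab}^c)_{ij}\caly_j$. We denote by $p_{ab}^c\in\calp$ the class of $\det P_{ab}^c$, and set $p_{ab}^c=0$ if $N_{ab}^c=0$.
\end{definition}

The class $p_{ab}^c$ does not depend on the bases. A gauge transformation of the Betti structure adds $N_{ab}^c(u_a+u_b-u_c)$ to it, where $u_a$ now denotes a class in $\calp$.

\begin{proposition}\label{prop:cocycle}
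For all $a,b,c,d\in\Lambda$,
\[
\sum_e\left(N_{bc}^e\,p_{ae}^d+N_{ae}^d\,p_{bc}^e\right)=\sum_f\left(N_{ab}^f\,p_{fc}^d+N_{fc}^d\,p_{ab}^f\right).
\]
\end{proposition}
\begin{proof}
In Betti bases the fusing matrix is
\begin{equation}\label{eqn:betti}
\Big(\bigoplus_eP_{ae}^d\otimes P_{bc}^e\Big)\,F\,\Big(\bigoplus_fP_{fc}^d\otimes P_{ab}^f\Big)^{-1},
\end{equation}
and it lies in $GL_n(k)$. Take determinants and use Theorem \ref{th:det}.
\end{proof}

\section{The product formula}\label{sec:prod}
\subsection{Cocycles on the fusion algebra}
Let $K$ be the commutative $\Q$-algebra with basis $\Lambda$ and product $ab=\sum_cN_{ab}^c\,c$. Let $\tau(x)$ be the coefficient of $\unit$ in $x$ and set $\pairing{x}{y}=\tau(xy)$. The bases $(a)$ and $(a^\dagger)$ are dual to each other, so that
\begin{equation}\label{eqn:cas}
\sum_axa\otimes a^\dagger=\sum_aa\otimes a^\dagger x\qquad(x\in K).
\end{equation}
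Set $\Theta=\sum_aaa^\dagger$. Multiplication by $a^\dagger$ is the transpose of multiplication by $a$ in the basis $\Lambda$. So $\Theta$ acts by a positive definite matrix and is invertible.

Let $M$ be a $K$-module, on which we let $K$ act from either side. A bilinear map $\pp:K\times K\rightarrow M$ is a \textit{cocycle} if
\begin{equation}\label{eqn:coc}
x\,\pp(y,w)-\pp(xy,w)+\pp(x,yw)-\pp(x,y)\,w=0 .
\end{equation}
For a linear map $R:K\rightarrow M$ we set $\partial R(x,y)=xR(y)+R(x)y-R(xy)$. The next lemma is the usual vanishing of Hochschild cohomology for a separable algebra.

\begin{lemma}\label{lem:hoch}
Every cocycle $\pp$ equals $\partial R$ for a unique linear map $R$, namely
\[
R(x)=\Theta^{-1}\sum_aa\,\pp(a^\dagger,x).
\]
\end{lemma}
\begin{proof}
Write (\ref{eqn:coc}) for the triple $(a^\dagger,x,y)$, multiply by $\Theta^{-1}a$ and sum over $a$. By (\ref{eqn:cas}) the result is $\pp(x,y)-xR(y)+R(xy)-R(x)y=0$.

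Suppose that $\partial D=0$. Then $\sum_aaD(a^\dagger x)=\Theta D(x)+x\sum_aaD(a^\dagger)$. The left hand side equals $x\sum_aaD(a^\dagger)$ by (\ref{eqn:cas}), so $D=0$.
\end{proof}

From now on $M=K\otimes_\Q\calp$ and
\[
\pp(a,b)=\sum_cc\otimes p_{ab}^c .
\]
We extend $\tau$ and $\pairing{\;}{\;}$ so as to allow one argument in $M$, with values in $\calp$. Proposition \ref{prop:cocycle} says precisely that $\pp$ is a cocycle. So $\pp=\partial R$, and in particular $\pp$ is symmetric. A gauge transformation adds to $R$ the diagonal map $a\mapsto a\otimes u_a$.

\subsection{The constants $\Upsilon$}
\begin{definition}\label{def:norm}
A Betti structure is \textit{normalized} if $p_{aa^\dagger}^{\unit}=0$ for all $a\in\Lambda$.
\end{definition}

Any Betti structure can be normalized. First apply the gauge transformation with $u_\unit=-p_{\unit\unit}^\unit$ and all other $u_a$ zero. Then, in terms of the new periods, apply the one with $u_a=u_{a^\dagger}=-\frac12p_{aa^\dagger}^\unit$.

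For a normalized structure $R(\unit)=\pp(\unit,\unit)=0$, and therefore $p_{\unit a}^a=p_{a\unit}^a=0$. We set
\[
p(x,y,w)=\pairing{\pp(x,y)}{w},\qquad\mbox{so that}\quad p(a,b,c)=p_{ab}^{c^\dagger}\quad(a,b,c\in\Lambda).
\]

\begin{theorem}\label{th:prod}
Let $V$ be a strongly rational vertex operator algebra defined over $k$, and fix a normalized Betti structure. There is a unique alternating bilinear map $\Upsilon:K\times K\rightarrow\calp$ such that
\begin{equation}\label{eqn:prod}
p(a,b,c)=\Upsilon(a,bc)+\Upsilon(b,ca)+\Upsilon(c,ab)-\Upsilon(\unit,abc)
\end{equation}
for all $a,b,c\in\Lambda$. It is given by
\begin{equation}\label{eqn:ups}
\Upsilon(x,y)=\frac12\sum_a\left(p(a^\dagger,x,\Theta^{-1}ay)-p(a^\dagger,y,\Theta^{-1}ax)\right).
\end{equation}
\end{theorem}
\begin{proof}
Define $\nu\in M$ by $\pairing{\nu}{x}=\tau(R(x))$. The normalization means that $\tau(\pp(x,y))=0$ for all $x$ and $y$, that is,
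\[
\pairing{R(x)}{y}+\pairing{x}{R(y)}=\pairing{\nu}{xy}.
\]
Set $A(x)=R(x)-\frac12\nu x$ and $\Upsilon(x,y)=\pairing{A(x)}{y}$. Then $\Upsilon$ is alternating. Since $R(\unit)=0$ we have $A(\unit)=-\frac12\nu$, so that $R(x)=A(x)-A(\unit)x$. Hence
\[
\pp(a,b)=aA(b)+A(a)b-A(ab)-A(\unit)ab .
\]
Pairing with $c$ and using $-\Upsilon(ab,c)=\Upsilon(c,ab)$ gives (\ref{eqn:prod}).

Conversely let $\Upsilon(x,y)=\pairing{A(x)}{y}$ be any alternating solution of (\ref{eqn:prod}). Reading the last step backwards and using the uniqueness in Lemma \ref{lem:hoch}, we get $R(x)=A(x)-A(\unit)x$. So $\Upsilon$ is the alternating part of $\pairing{R(x)}{y}$. The formula for $R$ now gives (\ref{eqn:ups}).
\end{proof}

\begin{note}
Written multiplicatively, (\ref{eqn:prod}) is the formula of the introduction. It also holds when the space of conformal blocks is zero. In that case it is a linear relation among the constants $\Upsilon$ which depends only on the fusion rules.
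\end{note}

\begin{corollary}\label{cor:rank}
If $\calc$ has $r$ simple objects, the normalized classes $p_{ab}^c$ span a subspace of $\calp$ of dimension at most $r(r-1)/2$.
\end{corollary}

\section{Categorical invariance}\label{sec:inv}
\subsection{Comparison of two vertex operator algebras}
Let $\widetilde V$ be a second strongly rational vertex operator algebra defined over $k$, and let $\widetilde\calc$ be a fusion category of $\widetilde V$-modules. Suppose that we are given a tensor equivalence $\calc\rightarrow\widetilde\calc$. We use it to index the simple objects of $\widetilde\calc$ by $\Lambda$. It then determines an element $J\in\calj$.

\begin{theorem}\label{th:inv}
Assume that
\begin{equation}\label{eqn:cong}
h_c-h_a-h_b\equiv\widetilde h_c-\widetilde h_a-\widetilde h_b\mod\Z\qquad\mbox{whenever }N_{ab}^c\neq0 .
\end{equation}
This holds if the equivalence is braided. Then a gauge transform of $J$ respects the de Rham structures. Consequently the Betti structure and the bases for $\widetilde\calc$ can be chosen so that $\widetilde P_{ab}^c=P_{ab}^c$ for all $a,b,c$.
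\end{theorem}

The double braiding acts on $I_{ab}^c$ by $\exp 2\pi i(h_c-h_a-h_b)$, which explains the second sentence. The difficulty in the theorem is that in de Rham bases the equations of $\calj$ have transcendental coefficients. We replace them by a condition on formal series.

\subsection{Proof of the invariance}
Fix $a,b,c,d$, and take the matrices $\Phi_0,\Phi_1$ and $\widetilde\Phi_0,\widetilde\Phi_1$ of Lemma \ref{lem:sol} for the two algebras. Let $J$ be any family of linear isomorphisms $I_{ab}^c\rightarrow\widetilde I_{ab}^c$. Let $J_0$ and $J_1$ be the matrices of the induced maps on $H_0$ and $H_1$, so that $\varphi_i\mapsto\sum_j(J_0)_{ij}\widetilde\varphi_j$ and $\psi_i\mapsto\sum_j(J_1)_{ij}\widetilde\psi_j$. Compatibility with the associativity constraints reads $J_0\widetilde F=FJ_1$.

By (\ref{eqn:cong}) we may use the same exponent matrices $\alpha,\beta$ for both algebras. The matrix $J_0$ commutes with $\alpha$, and $J_1$ commutes with $\beta$. Hence
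\[
G_0=\Phi_0^{-1}J_0\widetilde\Phi_0\quad\mbox{and}\quad G_1=\Phi_1^{-1}J_1\widetilde\Phi_1
\]
are matrices of convergent Laurent series in $z$ and in $1-z$ respectively.

\begin{lemma}
We have $J_0\widetilde F=FJ_1$ if and only if $G_0$ and $G_1$ are the Laurent expansions of one matrix of rational functions.
\end{lemma}
\begin{proof}
On $1/2<z<1$ we have $G_0=\Phi_1^{-1}(F^{-1}J_0\widetilde F)\widetilde\Phi_1$. So $J_0\widetilde F=FJ_1$ is equivalent to $G_0=G_1$ on this interval. If they are equal, their entries are tame and invariant under both generating loops, hence rational. The converse follows by analytic continuation along $(0,1)$.
\end{proof}

Let $\sigma\in\Aut(\C/k)$ act on coefficients. It fixes the Laurent series $z^{-\alpha}\Phi_0$ and $(1-z)^{-\beta}\Phi_1$, and likewise those for $\widetilde V$. So it transforms the series $G_0,G_1$ attached to $J$ into those attached to $\sigma(J)$. It also transforms the expansions of a rational matrix $G$ at $0$ and $1$ into those of $\sigma(G)$. By the lemma, $\calj$ is stable under the action of $\Aut(\C/k)$ defined by the de Rham structures.

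Lemma \ref{lem:point} now gives an element $J'$ in the orbit of the given equivalence which respects the de Rham structures. Since $J'\in\calj$, it also carries a Betti structure to a Betti structure. Transporting both bases by $J'$ gives $\widetilde P_{ab}^c=P_{ab}^c$. This proves Theorem \ref{th:inv}.

\begin{remark}
Taking $\widetilde V=V$, we see that up to a gauge transformation the periods do not depend on the $k$-structures chosen on $V$ and on its modules.
\end{remark}

\section{Structure constants}\label{sec:full}
\subsection{Full theories}
Let $V$ and $\bar V$ be strongly rational and defined over $k$, and let $\calc$ and $\bar\calc$ be their whole module categories. The bar is a label for the right movers and does not denote complex conjugation.

A full field algebra over $V\otimes\bar V$ in the sense of \cite{HK} is a finite direct sum
\begin{equation}\label{eqn:full}
\calh=\bigoplus_AL_a\otimes\bar L_{\bar a}
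\end{equation}
together with an operator product. Each summand $A$ carries a pair of labels $(a,\bar a)$, and a pair may occur several times. The operator product is given by elements $m_{AB}^C\in I_{ab}^c\otimes\bar I_{\bar a\bar b}^{\bar c}$, the two factors being evaluated at $z$ and $\bar z$. It makes $\calh$ an associative algebra in $\calc\boxtimes\bar\calc$ \cite{K}.

We call $\calh$ a \textit{full theory} if this algebra is separable. This holds for the diagonal theory, and more generally for the modular invariant theories with a unique vacuum \cite{KR}.

Write $m_{AB}^C=\sum_{i,j}(\mathsf{C}_{AB}^C)_{ij}\,\caly_i\otimes\bar\caly_j$ in de Rham bases. We call $\mathsf{C}_{AB}^C$ the matrix of \textit{structure constants}. Every operator product coefficient of $k$-rational fields in these three summands is a $k$-linear combination of its entries.

\subsection{The formula for the structure constants}
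\begin{theorem}\label{th:full}
Let $\calh$ be a full theory, and fix normalized Betti structures for $V$ and $\bar V$. The isomorphism {\rm(\ref{eqn:full})} can be chosen so that
\[
\mathsf{C}_{AB}^C={}^tP_{ab}^c\;M_{AB}^C\;\bar P_{\bar a\bar b}^{\bar c}
\]
for matrices $M_{AB}^C$ over $k$. For this choice the following hold.

\vskip 1.5ex\noindent
{\rm (1)} The $2$-point functions of $k$-rational fields have coefficients in $k$.

\vskip 1ex\noindent
{\rm (2)} If $\mathsf{C}_{AB}^C$ is square and invertible, in particular if it is a nonzero number, then the class of its determinant is $p(a,b,c^\dagger)+\bar p(\bar a,\bar b,\bar c^\dagger)$, where both terms are given by {\rm(\ref{eqn:prod})}.

\vskip 1ex\noindent
{\rm (3)} Suppose that $\bar V=V$ has $r$ simple modules and that all $N_{ab}^c\leq1$. Then the structure constants generate a field of transcendence degree at most $r(r-1)/2$ over $k$.
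\end{theorem}
\begin{proof}
Let $X$ be the affine scheme of associative products on the object $\calh$ of $\calc\boxtimes\bar\calc$. In Betti coordinates it is defined over $k$. The automorphism group of the object acts on $X$, and this action amounts to changing the isomorphism (\ref{eqn:full}).

A tangent vector to $X$ at the given product $m$ is a Hochschild cocycle $\phi:\calh\boxtimes\calh\rightarrow\calh$. Separability provides a morphism $s$ from the unit object to $\calh\boxtimes\calh$ such that $m\circ s$ is the unit and $(m\boxtimes1)(1\boxtimes s)=(1\boxtimes m)(s\boxtimes1)$. The first computation in the proof of Lemma \ref{lem:hoch} uses only these two properties of $\Theta^{-1}\sum_aa\otimes a^\dagger$. It shows that $\phi$ is the coboundary of $m\circ(1\boxtimes\phi)\circ(s\boxtimes1)$.

So every tangent vector to $X$ at $m$ is tangent to the orbit of $m$. The orbit is therefore open in $X$, and it contains a $k$-point. The Betti coordinates of this point are the matrices $M_{AB}^C$.

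Statement (1) follows from $p_{aa^\dagger}^\unit=0$ and its barred analogue. Statement (2) follows by taking determinants, and (3) follows from (2) and Corollary \ref{cor:rank}.
\end{proof}

\begin{remark}
The class in (2) does not involve the choice of the modular invariant. By Theorem \ref{th:inv} it depends on the two chiral algebras only through their braided categories.
\end{remark}

\section{Gamma products in type $A$}\label{sec:A}
Let $\calg\subset\calp$ be the $\Q$-span of the classes of $\Gamma(x)$ for $x\in\Q\setminus\Z$.

\subsection{Hypergeometric conformal blocks}
We keep the notation (\ref{eqn:exp}). Only labels $e,f,g$ with a nonzero summand are considered.

\begin{lemma}\label{lem:hyp}
Suppose that $a,b,c,d\in\Lambda$, a label $f_0$ and a number $\beta_*\in\Q$ satisfy the following conditions.

\vskip 1.5ex\noindent
{\rm (a)} The summands of $H_0$ are one dimensional, and the $\alpha_e$ are distinct modulo $\Z$.

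\vskip 1ex\noindent
{\rm (b)} The summand $f_0$ of $H_1$ is one dimensional. Modulo $\Z$ we have $\beta_{f_0}\not\equiv\beta_*$, and $\beta_f\equiv\beta_*$ for $f\neq f_0$.

\vskip 1ex\noindent
{\rm (c)} $\alpha_e+\beta_*+\gamma_g\notin\Z$ for all $e$ and $g$.

\vskip 1.5ex\noindent
Then $p_{ae}^d+p_{bc}^e\equiv p_{f_0c}^d+p_{ab}^{f_0}$ modulo $\calg$ for every $e$.
\end{lemma}
\begin{proof}
By (\ref{eqn:betti}) it suffices to show that the entry $F_{ef_0}$, taken in de Rham bases, is nonzero and has its class in $\calg$.

Set $\cals'=(1-z)^{-\beta_*}\cals$ and $n=\dim\cals$. By (b) the monodromy of $\cals'$ at $1$ differs from the identity by a map of rank one. Let $\alpha_1,\ldots,\alpha_n$ and $\gamma'_1,\ldots,\gamma'_n$ be rational exponents of $\cals'$ at $0$ and $\infty$. By (c) no $\alpha_l+\gamma'_{l'}$ is an integer. Consider the hypergeometric equation
\begin{equation}\label{eqn:hyp}
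\prod_l(\vartheta-\alpha_l)\,y=z\prod_l(\vartheta+\gamma'_l)\,y,\qquad\vartheta=z\frac{d}{dz}.
\end{equation}
Levelt's theorem (\cite[\S\,3]{BH}) says that under these conditions $\cals'$ is an irreducible representation of the fundamental group, and that there is an equivariant isomorphism $\iota$ from the solution space of (\ref{eqn:hyp}) onto $\cals'$.

Set $\delta=n-1-\sum_l(\alpha_l+\gamma'_l)$. The determinants of the three local monodromies have product $1$, so $\delta\equiv\beta_{f_0}-\beta_*\not\equiv0$. At $z=1$ the equation has $n-1$ independent holomorphic solutions and a solution $y_*\in(1-z)^\delta\Q[[1-z]]$ with leading coefficient $1$. At $z=0$ it has the solution
\[
y_e=z^{\alpha_e}\sum_{m\geq0}\prod_l\frac{(\alpha_e+\gamma'_l)_m}{(1+\alpha_e-\alpha_l)_m}\,z^m .
\]
Near $z=1$ write $y_e$ as $E\,y_*$ plus a holomorphic function. The coefficient of $z^m$ in $(1-z)^\delta$ is asymptotic to $m^{-\delta-1}/\Gamma(-\delta)$. Comparing this with the coefficients of $y_e$ gives the classical value
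\begin{equation}\label{eqn:E}
E=\Gamma(-\delta)\prod_l\frac{\Gamma(1+\alpha_e-\alpha_l)}{\Gamma(\alpha_e+\gamma'_l)} .
\end{equation}
It is nonzero, and its class is in $\calg$.

By (a) we can scale $\iota$ so that $\iota(y_e)=(1-z)^{-\beta_*}\varphi_e$. Choose a $k$-rational $\xi$ with $\varphi_e(\xi;z)\neq0$. By Cramer's rule there are unique functions $r_0,\ldots,r_{n-1}$ such that
\[
\iota(y)(\xi;z)=\sum_{m=0}^{n-1}r_m(z)\,\vartheta^my(z)
\]
for all solutions $y$. They are tame and single valued, hence rational. By irreducibility the equation for $y=y_e$ alone determines them among rational functions. After division by $z^{\alpha_e}$ that equation has coefficients in $k((z))$. So the $r_m$ are fixed by $\Aut(\C/k)$ and lie in $k(z)$.

Comparing the parts with exponent $\delta$ at $z=1$ in the same equation, we get
\[
F_{ef_0}\,(1-z)^{-\beta_*}\psi_{f_0}(\xi;z)=E\sum_mr_m(z)\,\vartheta^my_*(z).
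\]
The sum on the right is $\iota(y_*)(\xi;z)$. It is nonzero, because the kernel of $y\mapsto\iota(y)(\xi;z)$ is a proper invariant subspace. This sum and the series $(1-z)^{-\beta_*}\psi_{f_0}(\xi;z)$ both lie in $(1-z)^\delta k((1-z))$. Hence $F_{ef_0}\in E\,k^\times$.
\end{proof}

\subsection{Categories of type $A$}
Let $N\geq2$ and $\ell\geq1$, and set $\kappa=N+\ell$. Let $\epsilon_1,\ldots,\epsilon_N$ be the weights of the vector representation of $sl_N$, with $(\epsilon_s,\epsilon_{s'})=\delta_{ss'}-1/N$. We write $\epsilon_S=\sum_{s\in S}\epsilon_s$ and $\omega_j=\epsilon_1+\cdots+\epsilon_j$, so that $\omega_N=0$. Let $\rho$ be the Weyl vector and set $q(\lambda)=\frac12(\lambda,\lambda+2\rho)$.

\begin{definition}
The category $\calc$ is \textit{of type $A$} if $\Lambda$ is the set of dominant weights of $sl_N$ of level at most $\ell$, with the fusion rules of the WZNW model, and if
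\[
h_\nu-h_\lambda-h_\mu\equiv t\,\big(q(\nu)-q(\lambda)-q(\mu)\big)\mod\Z\qquad\mbox{whenever }N_{\lambda\mu}^\nu\neq0
\]
for some rational number $t$ whose denominator is exactly $\kappa$.
\end{definition}

We use three standard facts. The $\omega_j$ generate $K$. For $\lambda,\mu\in\Lambda$ the number $N_{\omega_j\lambda}^\mu$ is $1$ if $\mu=\lambda+\epsilon_S$ with $|S|=j$, and is $0$ otherwise. Finally
\begin{equation}\label{eqn:alcove}
(\lambda+\rho,\epsilon_s-\epsilon_{s'})\in\Z\setminus\kappa\Z\qquad(\lambda\in\Lambda,\ s\neq s').
\end{equation}

\begin{theorem}\label{th:A}
If $\calc$ is of type $A$, there is a normalized Betti structure for which all $p_{\lambda\mu}^\nu$ and all $\Upsilon(\lambda,\mu)$ belong to $\calg$.
\end{theorem}
\begin{proof}
Start from any normalized Betti structure, and let $\pi_j(\lambda,\mu)$ be the image of $p_{\omega_j\lambda}^\mu$ in $\calp/\calg$. Note that $\pi_N=0$.

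Let $1\leq j<N$, and let $\lambda$ and $\mu=\lambda+\epsilon_S$ belong to $\Lambda$, where $|S|=j+1$. We apply Lemma \ref{lem:hyp} to
\[
(a,b,c,d)=(\omega_1,\omega_j,\lambda,\mu),\qquad f_0=\omega_{j+1},\qquad\beta_*=t(1-j/N).
\]
The labels which occur are those $e=\mu-\epsilon_s$ and $g=\lambda+\epsilon_{s'}$, with $s,s'\in S$, which lie in $\Lambda$. The differences of the $\alpha_e$ are congruent to numbers $t(\mu+\rho,\epsilon_s-\epsilon_{s'})$, so (a) follows from (\ref{eqn:alcove}). The only possible $f\neq f_0$ is $\omega_1+\omega_j$, for which $\beta_f\equiv\beta_*$. Moreover $\beta_{f_0}-\beta_*\equiv-t(j+1)$ is not an integer, since $j+1<\kappa$. This gives (b). Finally
\[
\alpha_e+\beta_*+\gamma_g\equiv t\big(q(e)+q(g)-q(\lambda)-q(\mu)\big)+\beta_*
=t\big((\lambda+\rho,\epsilon_{s'}-\epsilon_s)+1\big).
\]
This equals $t$ if $s=s'$, and $t(g+\rho,\epsilon_{s'}-\epsilon_s)$ otherwise. So (c) follows from (\ref{eqn:alcove}). We conclude that
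\begin{equation}\label{eqn:step}
\pi_j(\lambda,e)+\pi_1(e,\mu)=\pi_{j+1}(\lambda,\mu)+\eta_j,
\end{equation}
where $\eta_j=\pi_1(\omega_j,\omega_{j+1})$ depends only on $j$.

Next consider Young diagrams $Y=(Y_1\geq\cdots\geq Y_N\geq0)$ with $Y_1-Y_N\leq\ell$, and set $[Y]=\sum_sY_s\epsilon_s\in\Lambda$. These diagrams are the finite order ideals in the set of boxes $(s,m)$, for the partial order generated by
\[
(s,m)<(s,m+1),\qquad(s,m)<(s+1,m),\qquad(N,m)<(1,m+\ell).
\]
Build $Y$ from the empty diagram one box at a time through such diagrams, and let $G(Y)$ be the sum of $\pi_1$ over the steps. Two linear extensions of a finite poset are connected by exchanges of consecutive incomparable elements. Incomparable boxes lie in different rows. So (\ref{eqn:step}) with $j=1$ shows that $G(Y)$ is well defined.

If $Y'$ is obtained from $Y$ by adding $j$ boxes in distinct rows, induction on (\ref{eqn:step}) gives
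\begin{equation}\label{eqn:G}
\pi_j([Y],[Y'])=G(Y')-G(Y)-(\eta_1+\cdots+\eta_{j-1}).
\end{equation}
For $j=N$ this says that adding a full column increases $G$ by $\eta=\eta_1+\cdots+\eta_{N-1}$. Hence $u_{[Y]}=G(Y)-|Y|\eta/N$ depends only on the weight $[Y]$, and $u_0=0$.

By (\ref{eqn:G}) the element $\pi_j(\lambda,\mu)+u_{\omega_j}+u_\lambda-u_\mu$ is the same for all $\lambda,\mu$ with $N_{\omega_j\lambda}^\mu=1$. It vanishes for $\lambda=0$. So after a gauge transformation lifting $u$ we have $\pp(\omega_j,\,\cdot\,)\equiv0$ modulo $\calg$ for $1\leq j\leq N$.

By (\ref{eqn:coc}) the elements $x$ with $\pp(x,\,\cdot\,)\equiv0$ form a subalgebra of $K$. Therefore all $p_{\lambda\mu}^\nu$ lie in $\calg$. The normalization after Definition \ref{def:norm} preserves this property, and (\ref{eqn:ups}) gives the statement for $\Upsilon$.
\end{proof}

\begin{corollary}\label{cor:A}
The same conclusion holds if $\calc$ has two fusion subcategories of type $A$ such that every simple object of $\calc$ is the product of a simple object of the first and a simple object of the second.
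\end{corollary}
\begin{proof}
Work modulo $\calg$ and write $\pp=\partial R$. By the theorem and the uniqueness in Lemma \ref{lem:hoch}, the restriction of $R$ to each of the two fusion subalgebras is diagonal. If $c=ab$ is simple, with $a$ and $b$ in the two subcategories, then $R(c)=aR(b)+R(a)b-\pp(a,b)$ is a multiple of $c$. So $R$ is diagonal, and a gauge transformation removes it.
\end{proof}

In view of the Hodge structures of \cite{Go} and of the Gross--Deligne conjecture (see \cite{Fr}), it is natural to ask the following. We are not able to answer it.

\vskip 2ex\noindent
\textbf{Problem.} Let $k=\overline{\Q}$. In a suitable gauge, is every $\Upsilon(a,b)$ a product of rational powers of periods of abelian varieties with complex multiplication? Does it belong to $\calg$ for the WZNW models of all types?

\appendix
\section{Appendix}
\subsection{Examples}
Here $k=\overline{\Q}$.

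\begin{example}(The Ising fusion rules)
Let $\Lambda=\{\unit,\varepsilon,\sigma\}$ with $\varepsilon^2=\unit$, $\varepsilon\sigma=\sigma$ and $\sigma^2=\unit+\varepsilon$. There is no conformal block for $(\varepsilon,\varepsilon,\varepsilon)$, so (\ref{eqn:prod}) gives $4\Upsilon(\varepsilon,\unit)=0$. Then $p(\sigma,\sigma,\varepsilon)=2\Upsilon(\varepsilon,\unit)=0$. Thus these fusion rules alone force the structure constants to be algebraic. In the Ising model the constant in question is $1/2$.
\end{example}

\begin{example}(The Yang--Lee model)
Let $\Lambda=\{\unit,\phi\}$ with $\phi^2=\unit+\phi$ and $h_\phi=-1/5$. Then $p(\phi,\phi,\phi)=5\Upsilon(\phi,\unit)$. Apply the proof of Lemma \ref{lem:hyp} with $a=b=c=d=f_0=\phi$, $e=\unit$ and $\beta_*=2/5$. The exponents at $0$ and at $\infty$ are both $2/5,1/5$, and $\delta=-1/5$. By (\ref{eqn:betti}) and (\ref{eqn:E}), the element $2p(\phi,\phi,\phi)$ is the class of
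\[
\frac{\Gamma(1/5)\,\Gamma(6/5)}{\Gamma(3/5)\,\Gamma(4/5)} .
\]
By Theorem \ref{th:full} this is the class of the structure constant $\mathsf{C}$ of the diagonal theory. The reflection formula shows that it agrees with the known value \cite{Ca}
\[
\mathsf{C}^2=-\frac{\Gamma(6/5)^2\,\Gamma(1/5)\,\Gamma(2/5)}{\Gamma(3/5)\,\Gamma(4/5)^3}.
\]
\end{example}

\begin{example}(WZNW models and minimal models of type $A$)
The modules of the simple affine vertex operator algebra of $sl_N$ at level $\ell$ form a category of type $A$ with $t=1/\kappa$.

The minimal $W_N$-algebra with coprime parameters $\kappa,\kappa'>N$ satisfies the hypothesis of Corollary \ref{cor:A}, with $t=\kappa'/\kappa$ and $t=\kappa/\kappa'$. For its fusion rules see \cite{AvE}, \cite{Cr}.

So in every full theory over these algebras, including the exceptional modular invariants, the determinants in Theorem \ref{th:full} (2) are algebraic multiples of products of rational powers of Gamma values. There is no restriction on the representations or on the fusion multiplicities.
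\end{example}

\end{document}
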